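\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\ct}{\mathcal{T}}
\newcommand{\cu}{\mathcal{U}}
\newcommand{\fkl}{\mathfrak{k}^L(1|1)}

\title{An Inductive Approach to Super Teichm\"uller Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

In this paper we give a short proof of the theorem which concludes Sachse's thesis
\cite[Section 8.4]{Sac09}: the $N=1$ super Riemann surfaces of genus $g\geq 2$ form a
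semiuniversal family over a split supermanifold of dimension $3g-3|2g-2$, whose underlying
manifold is the Teichm\"uller space of spin curves. We start from the classical Teichm\"uller
curve and adjoin the odd coordinates one at a time. Each step is then a linear problem.

\subsection{Super Riemann surfaces}

Over an ordinary complex manifold, a family of super Riemann surfaces
($\fkl$-surfaces, in the terminology of \cite{Sac09}) is just a family of curves with a square
root $S$ of the canonical bundle $K$. These are parametrized by a disjoint union $\Xi$ of
$2^{2g}$ copies of Teichm\"uller space. The additional deformations over a supermanifold are odd,
and to first order they form the space $H^1(S^{-1})$. Its dual $H^0(K^2\otimes S^{-1})$ is the
fiber of a vector bundle $\ch'$ on $\Xi$, so the candidate for the parameter space is
\[
\ct=(\Xi,\wedge^\bullet\ch').
\]
One has to produce a family over $\ct$ and show that it induces all others.

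\subsection{One odd parameter at a time}

The customary way to pass from a manifold to a supermanifold is through the powers
$\mathcal{J}^k$ of the nilpotent ideal. The intermediate bases are then singular, and in general
one does not retract onto the previous one. So at each order a nonlinear gluing problem has to be
solved, and an obstruction class has to be defined and shown to vanish.

We use instead the chain
\[
P\subset P\times\C^{0|1}\subset P\times\C^{0|2}\subset\ldots\subset P\times\C^{0|n}.
\]
Each step has the form $B\subset B\times\C^{0|1}$, and the new coordinate $\zeta$ satisfies
$\zeta^2=0$. Therefore a \emph{family} over $B\times\C^{0|1}$ is exactly a family over $B$
together with an odd cohomology class, and a \emph{morphism} from $B\times\C^{0|1}$ is exactly a
morphism from $B$ together with an odd tangent vector. The Kodaira--Spencer map relates the two.
Prescribing the classes constructs the family over $\ct$, and solving for the tangent vectors
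proves that it is semiuniversal.

\subsection{Organization}

Section \ref{sect:sconf} describes superconformal surfaces locally. Section \ref{sect:odd}
contains three lemmas on a single odd parameter. In Section \ref{sect:teich} we state the facts
on ordinary Teichm\"uller space that we need and carry out the two inductions.

\subsection{Main results}

We prove the following.
\begin{enumerate}
\item There is a family $\cu$ over all of $\ct$ which contains every super Riemann surface of
genus $g$ and is semiuniversal at every point (Theorem \ref{thm:main}). This is the theorem of
\cite{Sac09}.
\item The morphism inducing a given family from $\cu$ is unique once an isomorphism of the
central fibers is fixed. This remains true if the base of the given family is singular
(Section \ref{sect:sing}).
\end{enumerate}

It is the proof that is new here, not the statements. Sachse computes the space of infinitesimal
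deformations and quotes semiuniversality from Vaintrob \cite{Vai90} and from LeBrun and Rothstein
\cite{LR88}. The latter paper is the closest to ours. It also extends a family of spin curves in
the odd directions by Kodaira--Spencer theory, but order by order in the nilpotent ideal. Related
constructions are in \cite{Kne11} and, in the algebraic category, in \cite{BH19, FKP20}. Crane and
Rabin \cite{CR88} use uniformization. Codogni and Viviani \cite{CV19} glue Kuranishi families to a
superstack. Most recently, Ott has verified Artin's criteria for this stack \cite{Ott26a} and has
constructed Kuranishi families and super Teichm\"uller space from framed surfaces and Hilbert
superschemes \cite{Ott26b}.

The proof below needs no obstruction classes, no nonabelian cocycles, and no existence or
representability theorem of supergeometry. No local moduli spaces have to be glued, and the base
is split by construction. The vanishing of an $H^2$ still enters, but only through a long exact
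sequence. What we quote is classical complex analysis, stated as (C1)--(C3) below.

Several ingredients are borrowed. The content of Section \ref{sect:sconf} is standard
\cite{LR88, Man91}, and so are the descriptions of first-order deformations by cohomology classes
and of morphisms from $\C^{0|1}$ by odd tangent vectors. Regluing a surface by $1+\zeta V$ in
order to create an odd modulus is familiar from string theory and from \cite{DW15}; see also
\cite{Wit12}. Our contribution is the observation that, applied over a base which already has odd
coordinates, these first-order facts prove the whole theorem.

\section{Superconformal surfaces}
\label{sect:sconf}

Throughout, supermanifolds are complex analytic, derivations act from the left, and $g\geq2$.
We write $\co(B)$ for the global functions on $B$ and $B_{red}$ for its underlying manifold.

\subsection{Superconformal coordinates and vector fields}

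\begin{dfn}
A family (of super Riemann surfaces of genus $g$) is a proper morphism $X\to B$, locally on $X$
isomorphic to the projection $B\times\C^{1|1}\to B$, whose reduced fibers are connected of genus
$g$, together with a subbundle $\cd$ of rank $0|1$ of the vertical tangent bundle $\Theta_{X/B}$
for which the bracket induces an isomorphism $\cd\otimes\cd\to\Theta_{X/B}/\cd$.
Isomorphisms of families lie over $\mathrm{id}_B$ and preserve $\cd$.
\end{dfn}

Let $\ca_X$ be the sheaf of vertical vector fields $V$ with $[V,\cd]\subset\cd$. It is a module
over the functions on $B$. We abbreviate $H^q(X):=H^q(X,\ca_X)$.

\begin{lemma}
\label{lem:local}
Near each point of $X$ there are relative coordinates $(z,\theta)$, called superconformal, in
which $\cd$ is generated by $D=\partial_\theta+\theta\partial_z$. The projection
$\ca_X\to\Theta_{X/B}/\cd$ is bijective.
\end{lemma}

\begin{proof}
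In any relative coordinates $(w,\eta)$, the bundle $\cd$ has a generator
$E=\partial_\eta+(a_0+\eta a_1)\partial_w$ with $a_0,a_1$ independent of $\eta$. Put
$z=w-\eta a_0$. Then $Ez$ is a multiple of $\eta$, so in the coordinates $(z,\eta)$ we have
$E=\partial_\eta+\eta u\,\partial_z$ with $u$ even and independent of $\eta$. Since
$E^2=u\,\partial_z$, the function $u$ is invertible. Setting $\theta=\sqrt{u}\,\eta$ gives
$E=\sqrt{u}\,D$.

The fields $\partial_z=D^2$ and $D$ form a basis of $\Theta_{X/B}$, and for homogeneous
$V=\alpha\,\partial_z+\beta D$,
\[
[D,V]=\bigl(D\alpha+2(-1)^{|\beta|}\beta\bigr)\partial_z+(D\beta)D .
\]
Thus for each $\alpha$ there is exactly one $\beta$ with $V\in\ca_X$.
\end{proof}

A morphism $f:B'\to B$ pulls back families, superconformal charts and sections of $\ca_X$. In
particular it gives a map $f^*:H^1(X)\to H^1(f^*X)$.

\subsection{Families of spin curves}

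Suppose that $B$ is purely even. A change of relative coordinates then has the form $z'=F(z)$,
$\theta'=G(z)\theta$, and it preserves $\cd$ if and only if $G^2=\partial_zF$. Hence families
over $B$ and their isomorphisms are the same as families of curves $C\to B$ with a line bundle
$S$ and an isomorphism $S^2\cong K$, where $K$ is the relative canonical bundle. Here
$\co_X=\co_C\oplus\Pi S$, with $\Pi$ the change of parity, and $\theta^{\otimes2}$ corresponds to
$dz$. The classes of $\partial_z$ and $\theta\partial_z$ generate $\Theta_{X/B}/\cd$ over
$\co_C$, so Lemma \ref{lem:local} gives
\begin{equation}
\label{eq:spin}
\ca_X\cong K^{-1}\oplus\Pi S^{-1}.
\end{equation}
An even field corresponds to its restriction to $\co_C$. Both summands have negative degree on
the fibers. By Riemann--Roch, $H^1(X_b)$ has dimension $3g-3|2g-2$ for every fiber $X_b$.

\section{Deformations along an odd parameter}
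\label{sect:odd}

In this section we compare families and morphisms over $B[\zeta]:=B\times\C^{0|1}$ with those
over $B$.

\subsection{Extensions of a family}

An \emph{extension} of a family $X\to B$ is a family $Y\to B[\zeta]$ together with an
identification of its restriction to $\zeta=0$ with $X$. Isomorphisms of extensions respect this
identification. The trivial extension is $X[\zeta]$.

\begin{lemma}
\label{lem:ext}
Isomorphism classes of extensions $Y$ of $X$ correspond bijectively to odd classes
$[Y]\in H^1(X)$. If $H^0(X)=0$, there is at most one isomorphism between two extensions.
\end{lemma}

\begin{proof}
Cover $Y$ by superconformal charts $W_i$. Their coordinates restrict to superconformal
coordinates on $X$, and hence give such coordinates on $X[\zeta]$. Matching coordinates yields
isomorphisms of extensions $\sigma_i:\co_Y\to\co_X[\zeta]$ over $W_i$. So every extension is
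locally trivial.

A local automorphism of $\co_X[\zeta]$ over $B[\zeta]$ which is the identity modulo $\zeta$ has
the form $1+\zeta V$, with $V$ an odd vertical vector field on $X$. It conjugates $D$ into
$D+\zeta[V,D]$, so it preserves $\cd$ if and only if $V\in\ca_X$. Moreover,
\[
(1+\zeta V)(1+\zeta V')=1+\zeta(V+V').
\]
The automorphism sheaf of the trivial extension is therefore the odd part of $\ca_X$, under
addition. Consequently extensions are classified by the classes of the additive cocycles $V_{ij}$
defined by $\sigma_i\sigma_j^{-1}=1+\zeta V_{ij}$, and every odd cocycle glues to an extension.
Since the sheaf is abelian, the automorphism group of any extension is the odd part of $H^0(X)$.
\end{proof}

\subsection{Extensions of a morphism}

Let $U\to M$ be a family over an open subset $M\subset\C^{p|q}$ with coordinates $t^a$, some even
and some odd. Cover $U$ by superconformal charts $(t,z_i,\theta_i)$, and let $\partial_a^i$ denote
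$\partial/\partial t^a$ in the $i$-th chart. This field commutes with
$\partial_{\theta_i}+\theta_i\partial_{z_i}$. Hence $\partial^i_a-\partial^j_a$ is a cocycle with
values in $\ca_U$. Its class
\[
\kappa_a\in H^1(U)
\]
has the parity of $t^a$ and does not depend on the charts. The \emph{Kodaira--Spencer map} at
$b\in M$ is the linear map $T_bM\to H^1(U_b)$ which sends $\partial/\partial t^a$ to
$\kappa_a|_{U_b}$.

A morphism into $M$ is given by the pullbacks of the coordinates. So the extensions of
$f:B\to M$ to $B[\zeta]$ are exactly the morphisms
\[
f+\zeta v:\quad t^a\longmapsto f^*t^a+\zeta v^a,
\]
where the $v^a\in\co(B)$ are arbitrary functions of parity opposite to that of $t^a$.

\begin{lemma}
\label{lem:taylor}
The extension $(f+\zeta v)^*U$ of $f^*U$ has the class $\sum_a v^a\,f^*\kappa_a$.
\end{lemma}

\begin{proof}
Let $\hat f$ and $\hat f_v$ be the projections of $f^*U$ and $(f+\zeta v)^*U$ to $U$. Use the
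charts pulled back from $U$ to define the $\sigma_i$. For a function $h$ on the $i$-th chart of
$U$, Taylor's formula stops after the linear term:
\[
\sigma_i(\hat f_v^*h)=\hat f^*h+\zeta\sum_a v^a\,\hat f^*(\partial^i_ah).
\]
Subtract the same formula for $j$ and use $\sigma_i=(1+\zeta V_{ij})\sigma_j$. This gives
\[
V_{ij}(\hat f^*h)=\sum_a v^a\,\hat f^*\bigl((\partial_a^i-\partial_a^j)h\bigr).
\]
Taking $h=z_j$ and $h=\theta_j$, we get $V_{ij}=\sum_av^af^*(\partial^i_a-\partial^j_a)$.
\end{proof}

\subsection{Cohomology over a Stein base}

We use the following consequence of Grauert's direct image and base change theorems
\cite[Ch.~III]{BS76}, Cartan's Theorem B, the Leray spectral sequence and Serre duality.

\begin{itemize}
\item[(C1)] Let $p:C\to P$ be a holomorphic family of compact Riemann surfaces over a Stein
space, and let $L$ be a line bundle of negative degree on the fibers. Then $H^q(C,L)=0$ for
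$q\neq1$, and $H^1(C,L)$ is the space of sections of the vector bundle $R^1p_*L$. This bundle has
the fibers $H^1(C_b,L_b)$ and is dual to $p_*(K\otimes L^{-1})$.
\end{itemize}

\begin{lemma}
\label{lem:coh}
Let $X$ be a family over $B=P\times\C^{0|n}$, where $P$ is a Stein manifold. Then:
\begin{enumerate}
\item $H^0(X)=H^2(X)=0$;
\item the restriction $H^1(X)\to H^1(X|_P)$ is surjective;
\item if homogeneous classes $\gamma_1,\ldots,\gamma_N\in H^1(X)$ restrict to a basis of
$H^1(X_b)$ for every $b\in P$, then they are a basis of $H^1(X)$ over $\co(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $n=0$, apply (C1) to the two summands in (\ref{eq:spin}). For $n>0$, write $B=B'[\zeta]$ and
$X'=X|_{B'}$. By Lemma \ref{lem:local}, $\ca_X$ is isomorphic to the line bundle
$\Theta_{X/B}/\cd$, so the sequence
\begin{equation}
\label{eq:ses}
0\longrightarrow\ca_{X'}\stackrel{\zeta}{\longrightarrow}\ca_X\longrightarrow\ca_{X'}
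\longrightarrow0
\end{equation}
is exact. By induction $H^0(X')=H^2(X')=0$. The long exact sequence now gives the first claim,
and shows that the lower row of
\[
\begin{CD}
0@>>>\co(B')^N@>\zeta>>\co(B)^N@>>>\co(B')^N@>>>0\\
@. @VVV @VVV @VVV @.\\
0@>>>H^1(X')@>\zeta>>H^1(X)@>>>H^1(X')@>>>0
\end{CD}
\]
is exact. The second claim follows by induction. For the third, let the vertical arrows be
$v\mapsto\sum v^a\gamma_a$. The outer ones are bijective by induction, hence so is the middle one.
\end{proof}

\section{Super Teichm\"uller space}
\label{sect:teich}

We now recall the even part of the moduli problem, construct the family over $\ct$, and prove
that it is semiuniversal.

\subsection{Semiuniversal families}

\begin{dfn}
A classifying pair for a family $X\to B$ with respect to a family $U\to M$ consists of a morphism
$f:B\to M$ and an isomorphism $\phi:X\to f^*U$. The family $U$ is semiuniversal at $b\in M$ if
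its Kodaira--Spencer map at $b$ is bijective and every family $X\to B$ with a fiber
$X_s\cong U_b$ has, near $s$, a classifying pair with $f(s)=b$.
\end{dfn}

This is the notion of semiuniversality used in \cite[Section 8.3.1]{Sac09}.

\subsection{The Teichm\"uller curve and its spin bundles}

We need two more classical results.

\begin{itemize}
\item[(C2)] \cite{Gro61, AC09, BE64} Teichm\"uller space $\ct_g$ is a contractible domain of
holomorphy in $\C^{3g-3}$. It carries a holomorphic family $C_g\to\ct_g$ which contains every
compact Riemann surface of genus $g$ and whose Kodaira--Spencer map is bijective at every point.
If $C\to B$ is a holomorphic family of such surfaces over a complex space, then any isomorphism of
a fiber $C_s$ with a fiber of $C_g$ extends to a unique germ at $s$ of a map $f:B\to\ct_g$ with an
isomorphism $C\cong f^*C_g$.
\item[(C3)] \cite{Gra58} A holomorphic vector bundle on a contractible Stein manifold is trivial.
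\end{itemize}

By the sequence $1\to\{\pm1\}\to\co^*\to\co^*\to1$, the obstruction to a square root of $K$ on
$C_g$ lies in $H^2(C_g,\Z_2)$, and the square roots form a torsor under $H^1(C_g,\Z_2)$. The
inclusion of a fiber into $C_g$ is a homotopy equivalence. Therefore each of the $2^{2g}$ spin
bundles of any one fiber extends to $C_g$, uniquely up to isomorphism.

Let $\Xi$ be the disjoint union of $2^{2g}$ copies of $\ct_g$, one for each of these bundles.
(In \cite{Sac09} the copies appear as sections of the family of Jacobians.) It carries a family
$p:C\to\Xi$ with a spin bundle $S$, that is, a family $\cu_0\to\Xi$ of super Riemann surfaces.
Every super Riemann surface of genus $g$ is a fiber of $\cu_0$. We put
\[
\ch'=p_*(K^2\otimes S^{-1}),\qquad \ct=(\Xi,\wedge^\bullet\ch').
\]

\begin{lemma}
\label{lem:even}
Let $X\to B$ be a family over a purely even base. Every isomorphism $X_s\cong(\cu_0)_b$ extends
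to a unique germ at $s$ of a classifying pair with respect to $\cu_0$.
\end{lemma}

\begin{proof}
By (C2) we get unique germs of a map $f$ into the component of $\Xi$ containing $b$ and of an
isomorphism of the underlying families of curves. On this family of curves we then have two
square roots of $K$. Their local isomorphisms as square roots form an unramified double covering
of the total space, and we are given a section of it over the compact fiber at $s$. This section
extends to a neighbourhood of the fiber, uniquely as a germ. By properness, that neighbourhood
contains all fibers near $s$.
\end{proof}

\subsection{Construction of the family}

\begin{prop}
\label{prop:exist}
There is a family $\cu\to\ct$ which restricts to $\cu_0$ over $\Xi$ and whose Kodaira--Spencer map
is bijective at every point.
\end{prop}

\begin{proof}
By (C3), the bundle $R^1p_*S^{-1}$ has a global frame $e_1,\ldots,e_{2g-2}$. By (C1), the $e_k$
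are odd classes in $H^1(\cu_0)$, and the dual frame $\zeta_1,\ldots,\zeta_{2g-2}$ of $\ch'$
identifies $\ct$ with $\Xi\times\C^{0|2g-2}$.

Suppose that $\cu_{k-1}\to\Xi\times\C^{0|k-1}$ has been constructed and restricts to $\cu_0$. By
Lemma \ref{lem:coh}, $e_k$ lifts to an odd class $\gamma_k\in H^1(\cu_{k-1})$. Let
$\cu_k\to\Xi\times\C^{0|k}$ be the extension with parameter $\zeta_k$ and class $\gamma_k$, given
by Lemma \ref{lem:ext}. Set $\cu=\cu_{2g-2}$.

The Kodaira--Spencer image of an even coordinate vector at $b$ can be computed on $\cu_0$, where
$\partial^i_a-\partial^j_a$ acts on $\co_C$ as the classical Kodaira--Spencer cocycle. By (C2),
these images form a basis of $H^1(C_b,K^{-1})$. The image of $\partial/\partial\zeta_k$ can be
computed on $\cu_k$. The identity of $\Xi\times\C^{0|k}$ is $f+\zeta_kv$, where $f$ is the
inclusion of $\{\zeta_k=0\}$ and $v=\partial/\partial\zeta_k$. So Lemma \ref{lem:taylor} gives
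$f^*\kappa_{\zeta_k}=[\cu_k]=\gamma_k$, and the image is $e_k(b)$. These vectors form a basis of
$H^1(C_b,S^{-1})$. By (\ref{eq:spin}), the map is bijective.
\end{proof}

\subsection{Semiuniversality}

\begin{prop}
\label{prop:lift}
Let $U\to M$ be a family over an open subset of $\C^{p|q}$ whose Kodaira--Spencer map is
bijective at every point, and let $X\to B$ be any family. Then every classifying pair for
$X|_{B_{red}}$ extends to exactly one classifying pair for $X$.
\end{prop}

\begin{proof}
Unique local extensions glue, so we may assume $B=P\times\C^{0|n}$ with $P$ a polydisc. We use
induction on $n$, the case $n=0$ being empty. Write $B=B'[\zeta]$, and let $(f,\phi)$ be the
unique extension of the given pair to $B'$. Through $\phi$, the family $X$ is an extension of
$f^*U$, so it has an odd class $[X]\in H^1(f^*U)$.

The classes $f^*\kappa_a$ restrict to a basis on every fiber. By Lemma \ref{lem:coh} they are a
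basis of $H^1(f^*U)$ over $\co(B')$. Thus
\[
[X]=\sum_a v^a\,f^*\kappa_a
\]
with unique $v^a\in\co(B')$, and $v^a$ has parity opposite to that of $t^a$. By Lemmas
\ref{lem:ext} and \ref{lem:taylor}, $f+\zeta v$ is the one and only extension of $f$ for which
$\phi$ extends to an isomorphism of $X$ with the pullback of $U$. This isomorphism is unique
because $H^0(f^*U)=0$.
\end{proof}

\begin{thm}
\label{thm:main}
The supermanifold $\ct=(\Xi,\wedge^\bullet\ch')$, of dimension $3g-3|2g-2$, is the base of a
family $\cu$ which contains every super Riemann surface of genus $g$ and is semiuniversal at every
point. More precisely, for any family $X\to B$, every isomorphism $X_s\cong\cu_b$ extends to a
unique germ at $s$ of a classifying pair.
\end{thm}

\begin{proof}
Take $\cu$ from Proposition \ref{prop:exist}. Lemma \ref{lem:even} extends the isomorphism
uniquely to a germ of a classifying pair over $B_{red}$. Proposition \ref{prop:lift}, applied to
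the component of $\ct$ containing $b$, extends this germ uniquely to $B$.
\end{proof}

The morphism $f$ is not determined by $X$ alone. Changing the sign of all odd functions gives
compatible automorphisms of $\cu$ and $\ct$ which preserve $\cd$. So both the identity and
$\zeta_k\mapsto-\zeta_k$ induce $\cu$ from itself. This is the $\Z_2$-ambiguity found in
\cite{CR88, LR88, Sac09}. Note also that the choices of $e_k$ and $\gamma_k$ need not be invariant
under the mapping class group, so the splitting of $\ct$ does not conflict with \cite{DW15}.

\subsection{Singular bases}
\label{sect:sing}

The theorem of \cite{Sac09} is now proved. We add that Theorem \ref{thm:main} also holds when $B$
is an arbitrary complex superspace, as in \cite{Vai90, CV19, Ott26b}. Section \ref{sect:sconf} and
Lemma \ref{lem:even} did not use smoothness of the base. It therefore suffices to prove
Proposition \ref{prop:lift} with $B_{red}$ replaced by the complex space on which all odd
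functions vanish.

Locally $B$ is a closed subspace of $P\times\C^{0|n}$, with $P$ a polydisc, and we again use
induction on $n$. Let $\zeta$ be the last odd coordinate. Let $B'\subset B$ be defined by $\zeta$,
and $B''\subset B'$ by the annihilator of $\zeta$ in $\co_B$. Both are closed subspaces of
$P\times\C^{0|n-1}$, and
\[
0\longrightarrow\co_{B''}\stackrel{\zeta}{\longrightarrow}\co_B\longrightarrow\co_{B'}
\longrightarrow0
\]
is exact. It stays exact on global sections by Theorem B, and after pullback to $X$ by flatness.
So the proof of Lemma \ref{lem:coh} applies with $B''$ and $X|_{B''}$ in the left-hand terms.

Given a classifying pair $(f,\phi)$ over $B'$, lift the functions $f^*t^a$ to obtain a morphism
$\tilde f:B\to M$. The extensions of $f$ are the $\tilde f+\zeta v$ with $v^a\in\co(B'')$. The
family $Y=\tilde f^*U$ now takes the place of the trivial extension. Superconformal coordinates
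over $B'$ extend to $X$ and to $Y$: lift them arbitrarily and apply the substitutions of Lemma
\ref{lem:local}, which change nothing modulo $\zeta$ if we take $\sqrt u\equiv1$. Thus $\phi$
extends locally to isomorphisms $X\cong Y$. The local automorphisms of $Y$ which are trivial over
$B'$ are the $1+\zeta V$ with $V$ an odd section of $\ca_{Y|_{B''}}$. Lemmas \ref{lem:ext} and
\ref{lem:taylor} therefore hold, with the same proofs, for classes in $H^1(Y|_{B''})$. This module
has the basis $(f|_{B''})^*\kappa_a$ over $\co(B'')$. As before, expanding $[X]$ in this basis
determines $v$, and $H^0(Y|_{B''})=0$ makes the extension of $\phi$ unique.

\begin{thebibliography}{FKP20}

\bibitem[AC09]{AC09} E.~Arbarello and M.~Cornalba.
Teichm\"uller space via Kuranishi families.
\emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} (5) 8 (2009), 89--116.

\bibitem[BE64]{BE64} L.~Bers and L.~Ehrenpreis.
Holomorphic convexity of Teichm\"uller spaces.
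\emph{Bull. Amer. Math. Soc.} 70 (1964), 761--764.

\bibitem[BH19]{BH19} U.~Bruzzo and D.~Hern\'andez Ruip\'erez.
The supermoduli of SUSY curves with Ramond punctures. arXiv:1910.12236.

\bibitem[BS76]{BS76} C.~B\u{a}nic\u{a} and O.~St\u{a}n\u{a}\c{s}il\u{a}.
\emph{Algebraic Methods in the Global Theory of Complex Spaces}. Wiley, 1976.

\bibitem[CR88]{CR88} L.~Crane and J.~M. Rabin.
Super Riemann surfaces: uniformization and Teichm\"uller theory.
\emph{Comm. Math. Phys.} 113 (1988), 601--623.

\bibitem[CV19]{CV19} G.~Codogni and F.~Viviani.
Moduli and periods of supersymmetric curves.
\emph{Adv. Theor. Math. Phys.} 23 (2019), 345--402.

\bibitem[DW15]{DW15} R.~Donagi and E.~Witten.
Supermoduli space is not projected.
\emph{Proc. Sympos. Pure Math.} 90 (2015). arXiv:1304.7798.

\bibitem[FKP20]{FKP20} G.~Felder, D.~Kazhdan and A.~Polishchuk.
The moduli space of stable supercurves and its canonical line bundle. arXiv:2006.13271.

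\bibitem[Gra58]{Gra58} H.~Grauert.
Analytische Faserungen \"uber holomorph-vollst\"andigen R\"aumen.
\emph{Math. Ann.} 135 (1958), 263--273.

\bibitem[Gro61]{Gro61} A.~Grothendieck.
Techniques de construction en g\'eom\'etrie analytique I--X.
\emph{S\'eminaire Henri Cartan} 13 (1960/61).

\bibitem[Kne11]{Kne11} R.~Knevel.
Versal families of compact super Riemann surfaces. arXiv:1103.0664.

\bibitem[LR88]{LR88} C.~LeBrun and M.~Rothstein.
Moduli of super Riemann surfaces.
\emph{Comm. Math. Phys.} 117 (1988), 159--176.

\bibitem[Man91]{Man91} Yu.~I. Manin.
\emph{Topics in Noncommutative Geometry}. Princeton University Press, 1991.

\bibitem[Ott26a]{Ott26a} N.~Ott.
Algebraicity of supermoduli of curves via Artin's criteria. arXiv:2603.16254.

\bibitem[Ott26b]{Ott26b} N.~Ott.
Super Teichm\"uller space. arXiv:2610.03488.

\bibitem[Sac09]{Sac09} C.~Sachse.
\emph{Global Analytic Approach to Super Teichm\"uller Spaces}.
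Dissertation, Universit\"at Leipzig, 2007. arXiv:0902.3289.

\bibitem[Vai90]{Vai90} A.~Yu. Vaintrob.
Deformation of complex superspaces and coherent sheaves on them.
\emph{J. Soviet Math.} 51 (1990), 2140--2188.

\bibitem[Wit12]{Wit12} E.~Witten.
Notes on super Riemann surfaces and their moduli. arXiv:1209.2459.

\end{thebibliography}

\end{document}
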